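\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\re}{\operatorname{Re}}

\title[Minimal totally real submanifolds]{Minimal totally real submanifolds of negative K\"ahler--Einstein manifolds need not be Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wolfson proved that a closed, minimal, totally real surface in a K\"ahler--Einstein surface of negative scalar curvature is Lagrangian. We show that this fails in every complex dimension $n\geq 3$. The counterexamples are embedded and stable, and they lie in smooth complete intersections with ample canonical bundle.
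\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the dimensions in which a minimal, totally real submanifold of a negative K\"ahler--Einstein manifold is forced to be Lagrangian. Let $(X,J,g,\omega)$ be a K\"ahler manifold of complex dimension $n$ with
$$
\Ric(g)=-g,
$$
and let $L\subset X$ be a closed submanifold of real dimension $n$.

\begin{defn}
For $p\in L$, the cosine of the smallest K\"ahler angle is
$$
c_L(p)=\max\{\omega(e_1,e_2)\,:\, e_1,e_2\in T_pL \text{ orthonormal}\}\in[0,1].
$$
We say $L$ is \emph{totally real} if $c_L<1$ everywhere, that is, if no tangent space contains a complex line. It is \emph{Lagrangian} if $c_L\equiv 0$.
\end{defn}

For $n=2$, Wolfson \cite{Wo} showed in 1989 that these two conditions are equivalent as soon as $L$ is minimal. Salavessa--Valli \cite{SV1,SV2} took up the problem of extending this theorem to higher dimensions, and did so under additional hypotheses which we recall below. To our knowledge the general case has remained open. Our main result settles it in the negative.

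\begin{thm}\label{thm:main}
Let $n\geq 3$ and $\epsilon\in(0,1)$. There is a smooth $n$-dimensional complete intersection $X\subset\PP^M$ with ample canonical bundle, and an embedded submanifold $L\subset X$, such that the following hold for the K\"ahler--Einstein metric of $X$.
\begin{itemize}
\item[(i)] $L$ is minimal and strongly stable.
\item[(ii)] $1-\epsilon<c_L<1$ everywhere. In particular $L$ is totally real, and none of its tangent spaces is Lagrangian.
\item[(iii)] $L$ is isotopic, through embedded totally real submanifolds, to a minimal Lagrangian $L'\subset X$.
\end{itemize}
The manifold $L$ is diffeomorphic to $S^3$ if $n=3$, and to $S^3\times S^{n-3}$ if $n>3$.
\end{thm}

\begin{rk}
We add three comments on the statement.
\begin{itemize}
\item Strong stability, recalled in Section~\ref{sec:stab}, is the pointwise condition of Tsai--Wang \cite{TW}. It implies that the Jacobi operator is positive.
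\item Minimal Lagrangians in $X$ are always strictly stable \cite{Oh}. By (i) and (iii), one cannot recover Wolfson's theorem by assuming in addition that $L$ is stable, or that its isotopy class contains a minimal Lagrangian.
\item Our examples are far from Lagrangian. We do not decide whether a bound on $c_L$ depending only on $n$ forces a minimal submanifold to be Lagrangian, and we do not treat the Ricci-flat case.
\end{itemize}
\end{rk}

Several positive results are known. Working in even complex dimension, Salavessa--Valli proved that a closed, oriented, minimal, totally real $L$ is Lagrangian if all of its K\"ahler angles are equal \cite{SV1}. They reached the same conclusion if $L$ is totally geodesic, or if $n=4$ and $L$ is ``broadly pluriminimal'' \cite{SV2}. Lotay--Pacini \cite{LP1} showed that the statement is true in every dimension if the volume is replaced by the $J$-volume. For the Riemannian volume, Collins--Jacob--Lin \cite[Proposition 3.1]{CJL} proved an $L^2$ estimate for $\omega|_L$ which implies that a minimal $L$ is Lagrangian provided $c_L$ is small in terms of the second fundamental form. Theorem~\ref{thm:main} shows that some smallness assumption is necessary there.

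It is also proved in \cite{CJL}, extending work of H. Li \cite{Li}, that the mean curvature flow takes almost minimal, almost Lagrangian submanifolds to minimal Lagrangians. There is no global version of this statement.

\begin{cor}\label{cor:flow}
Let $X,L,L'$ be as in Theorem~\ref{thm:main}. The totally real isotopy class of the minimal Lagrangian $L'$ contains a nonempty $C^1$-open set of submanifolds from which the mean curvature flow exists for all time and converges smoothly to the non-Lagrangian submanifold $L$.
\end{cor}

Let us describe the construction for $n=3$. We start from a minimal sphere which has a complex tangent line at \emph{every} point, namely a real hypersurface in a totally geodesic complex surface $Y$. We then deform the ambient space so that all of these complex tangents disappear at once. This is reminiscent of the totally real sphere of Ahern--Rudin \cite{AR}, which is a graph over $S^3\subset\C^2$. Here, however, the position of the sphere is dictated by the Einstein metric, and we have no direct control over it. We get around this by using the degeneration of
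$$
Z_s=\{(z,v)\in\C^2\times\C^2\,:\,z_1v_2-z_2v_1=s\}\cong SL(2,\C)
$$
as $s\to0$, with $Y$ contained in the plane $\{v=0\}\subset Z_0$. The perturbed minimal sphere is an $SU(2)$-orbit by uniqueness, and for $s\neq0$ every orbit is totally real. Nothing like this can happen for $n=2$. The limit would be a closed complex curve, on which $\omega$ is not exact, whereas $\omega$ is exact on every closed totally real surface.

Two things are needed to carry this out. First, we need a domain in $Z_s$ whose Cheng--Yau metric has a stable minimal sphere in the limit $s\to0$. We choose the domain so that the metric induced on $Y$ is close to a large multiple of a prescribed metric $\theta$. Taking $\theta$ to be scalar-flat near the sphere makes the error small enough to control the second variation. Second, we must pass to a compact manifold. For this we prove that Cheng--Yau metrics are limits of K\"ahler--Einstein metrics on complete intersections (Theorem~\ref{thm:approx}). Other complete K\"ahler--Einstein metrics have been approximated by compact ones using branched covers; see \cite{GH,Fill}.

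Section~\ref{sec:back} recalls what we use about the Monge--Amp\`ere equation and about stability. In Section~\ref{sec:pot} we define the domains and estimate their Cheng--Yau metrics, and in Section~\ref{sec:orbits} we find the minimal orbits. Section~\ref{sec:approx} contains the approximation theorem. The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:flow} are completed in Section~\ref{sec:proof}.

\section{Background}\label{sec:back}

\subsection{The Monge--Amp\`ere equation}
Let $Z$ be a complex $n$-manifold with a nowhere vanishing holomorphic $n$-form $\Omega$, and set $\mu=n!\,i^{n^2}\Omega\wedge\bar\Omega$. For a real function $u$ define $\MA(u)$ by $(\ddb u)^n=\MA(u)\mu$. Thus $\MA(u)=\det(u_{a\bar b})$ in coordinates where $\Omega=dz_1\wedge\dots\wedge dz_n$. If $\omega$ is a K\"ahler form with $\Ric(\omega)=-\omega$, we call $u=\log(\omega^n/\mu)$ its \emph{potential}. It satisfies $\omega=\ddb u$, and so
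\begin{equation}\label{eq:MA}
\MA(u)=e^u .
\end{equation}
A smooth function $u$ is a \emph{subsolution} if it is strictly plurisubharmonic and $\MA(u)\geq e^u$. It is a \emph{supersolution} if $\MA(u)\leq e^u$ at every point where $\ddb u>0$. A \emph{solution} is both.

\begin{lem}\label{lem:comp}
Let $u_1$ be a subsolution and $u_2$ a supersolution on an open set. If $u_1-u_2$ attains its maximum, then $u_1\leq u_2$.
\end{lem}

\begin{proof}
At the maximum $\ddb u_2\geq\ddb u_1>0$, so that $e^{u_1}\leq\MA(u_1)\leq\MA(u_2)\leq e^{u_2}$ there.
\end{proof}

A compact manifold $X$ with ample canonical bundle has a unique K\"ahler form $\omega_X$ with $\Ric(\omega_X)=-\omega_X$ \cite{Au,Yau}. If $\pi:X\to E$ is a holomorphic map between two such $n$-folds, the same argument, applied at a maximum of the ratio of volume forms, gives the Schwarz lemma
\begin{equation}\label{eq:schwarz}
\pi^*\omega_E^n\leq\omega_X^n .
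\end{equation}

We will work with the following class of domains.

\begin{defn}
Let $Z\subset\C^N$ be the common zero set of $N-n$ polynomials whose differentials are independent along $Z$, where $n\geq1$, and let $\Omega$ be the residue form. An \emph{elementary domain} is a nonempty set $\{\rho<0\}\subset Z$, where $\rho$ is a smooth strictly plurisubharmonic exhaustion function on $Z$ having $0$ as a regular value. An \emph{admissible domain} is a finite product $W=\prod_j\{\rho_j<0\}\subset\prod_j Z_j$ of elementary domains.
\end{defn}

For an admissible domain with factors of dimensions $n_j$, put
$$
D_\epsilon=\prod_j(\epsilon-\rho_j)^{n_j+1},\qquad 0\leq\epsilon\leq1 .
$$
On a single factor we have
$$
(-\ddb\log D_\epsilon)^n=\frac{(n+1)^n}{D_\epsilon}\Big((\epsilon-\rho)(\ddb\rho)^n+n\,i\partial\rho\wedge\bar\partial\rho\wedge(\ddb\rho)^{n-1}\Big).
$$
The term in parentheses is uniformly comparable to $\mu$ on $\overline W$. Hence, for any admissible $W$, there is a constant $C_0$ such that
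\begin{equation}\label{eq:sub}
\underline u_\epsilon:=-\log D_\epsilon-C_0\quad\text{is a subsolution on }\overline W\text{ for all }\epsilon\in(0,1].
\end{equation}
By Cheng--Yau \cite[Theorem 4.4]{CY} (see also \cite[Section 3]{vC}), an elementary domain has a unique complete K\"ahler form $\omega_W$ with $\Ric(\omega_W)=-\omega_W$, and its potential satisfies
\begin{equation}\label{eq:CY}
u_W=-\log D_0+O(1).
\end{equation}
By uniqueness, holomorphic and antiholomorphic automorphisms of $W$ are isometries. On an admissible domain we let $\omega_W$ be the product metric, so that \eqref{eq:CY} still holds. In particular $u_W$ is bounded below and tends to $+\infty$ at $\partial W$.

To pass from uniform estimates to smooth ones we use Savin's theorem, as is done for instance in \cite{YLi}.

\begin{lem}\label{lem:savin}
Let $u_*$ be a solution of $\det(u_{a\bar b})=e^u$ near the closure of a ball $\BB\subset\C^n$. There are constants $\delta>0$ and $C_\ell$ such that every solution $u$ on $\BB$ with $\sup_\BB|u-u_*|\leq\delta$ satisfies
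$$
\ddb u\geq\tfrac12\ddb u_*\ \text{ on }\tfrac34\BB,\qquad \|u\|_{C^\ell(\frac34\BB)}\leq C_\ell\ \text{ for all }\ell .
$$
In particular, locally uniform convergence of solutions to a solution is smooth.
\end{lem}

\begin{proof}
Let $\det_+$ be the determinant on semipositive Hermitian matrices, extended by zero to all others. Then $\phi=u-u_*$ solves
$$
{\det}_+\big((u_*)_{a\bar b}+\phi_{a\bar b}\big)-e^{u_*+\phi}=0.
$$
This equation is degenerate elliptic, is solved by $\phi=0$, and is smooth and uniformly elliptic near the zero jet. For such equations, \cite[Theorem 1.1]{Sa} states that a solution is as small as we wish in the interior $C^{2,\alpha}$ norm once it is small enough in $L^\infty$. The higher derivative bounds follow from Schauder theory.
\end{proof}

\subsection{Stability}\label{sec:stab}
Let $L$ be a closed minimal submanifold of a Riemannian manifold, with second fundamental form $A$ and local orthonormal frame $e_i$. The second variation of volume along a normal field $V$ is $\int_L|\nabla^\perp V|^2+\mathcal P(V)$, where
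$$
\mathcal P(V)=-\sum_iR(e_i,V,V,e_i)-\sum_{i,j}\langle A(e_i,e_j),V\rangle^2 .
$$
Our convention is that $R(e,V,V,e)$ is the sectional curvature when $e,V$ are orthonormal. We call $L$ \emph{strictly stable} if the second variation is positive definite, and \emph{strongly stable} \cite{TW} if $\mathcal P$ is positive definite at every point. A product of strongly stable submanifolds is strongly stable.

If $L$ is a minimal Lagrangian and $\Ric(g)=-g$, then Oh's formula \cite{Oh} expresses the second variation as $\int_L|d\alpha|^2+|d^*\alpha|^2+|\alpha|^2$, where $\alpha=\omega(V,\cdot)|_L$. So $L$ is strictly stable, and by the Weitzenb\"ock formula
\begin{equation}\label{eq:oh}
\mathcal P(V)=\Ric_L(JV,JV)+|V|^2 .
\end{equation}

\begin{lem}\label{lem:persist}
Let $L$ be a closed, embedded, strictly stable minimal submanifold for a metric $g$, and let $g_j\to g$ smoothly near $L$. For large $j$ there are $g_j$-minimal submanifolds $L_j$, converging smoothly to $L$, with the following properties.
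\begin{itemize}
\item[(i)] If $L$ is strongly stable, then so is $L_j$.
\item[(ii)] A compact group which preserves $L$ and all the $g_j$ preserves $L_j$.
\item[(iii)] If the $g_j$ are K\"ahler for a fixed complex structure, $\Ric(g_j)=-g_j$, and $L$ is Lagrangian for $g$, then $L_j$ is Lagrangian for $g_j$.
\end{itemize}
\end{lem}

\begin{proof}
The Jacobi operator of $L$ is invertible. The implicit function theorem therefore gives $L_j$, and shows that it is the only $g_j$-minimal normal graph over $L$ of small $C^{2,\alpha}$ norm; see \cite{Wh}. Uniqueness gives (ii), and (i) holds because $\mathcal P$ varies continuously.

For (iii) we use \cite[Proposition 3.1]{CJL}. When $\Ric(g)=-g$, it shows that for each $\Lambda$ there is a $\delta>0$ such that $\int|\omega|^2\leq 4\int|H|^2$ on every closed $n$-dimensional submanifold with $|A|^2\leq\Lambda$ on which the restriction of $\omega$ has norm at most $\delta$. Here $H$ is the mean curvature $1$-form. These hypotheses hold on $L_j$ for large $j$, and $H=0$. (Persistence of minimal Lagrangians was first proved in all dimensions in \cite{LP2}.)
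\end{proof}

\section{Control of the Cheng--Yau potential}\label{sec:pot}

\subsection{The base metric}
We begin with the metric that we wish to see on the complex surface $Y$. Near the unit sphere it belongs to the standard family of $U(2)$-invariant scalar-flat K\"ahler metrics; compare \cite{LeB,HS}.

\begin{lem}\label{lem:base}
There is a smooth, $U(2)$-invariant, strictly plurisubharmonic function $\psi$ on $\C^2$ such that $\theta=\ddb\psi$ has the following properties.
\begin{itemize}
\item[(i)] $\psi=c|z|^2+c'$ outside a compact set, with $c>0$.
\item[(ii)] $\theta$ is scalar-flat near the unit sphere.
\item[(iii)] The $\theta$-volume $\mathcal V(\varrho)$ of $\{|z|=\varrho\}$ has $\mathcal V'(1)=0$ and $\mathcal V''(1)>0$.
\end{itemize}
\end{lem}

\begin{proof}
The polynomial $y^2-9y+24$ has no real roots. So we can choose a smooth function $\varphi:(0,\infty)\to(0,\infty)$ with
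$$
y\varphi(y)=y^2-9y+24\ \text{ on }[3,5],\qquad \varphi(y)=y\ \text{ outside }[1,10].
$$
Put $t=\log|z|^2$, solve $dy/dt=\varphi(y)$ with $y(0)=4$, and let $d\psi/dt=y$. Near $t=\pm\infty$ the function $y$ is a positive multiple of $e^t$. Hence $\psi$ is smooth at the origin and satisfies (i). Moreover
$$
\theta=y\,\ddb t+\varphi(y)\,i\partial t\wedge\bar\partial t>0,\qquad \det(\psi_{i\bar j})=y\varphi(y)e^{-2t}.
$$
For a function $F(t)$ we have $\tr_\theta\ddb F=y^{-1}\frac{d}{dy}\big(y\frac{dF}{dt}\big)$. Therefore
$$
\tr_\theta\ddb\log\det(\psi_{i\bar j})=\frac{(y\varphi)''-2}{y},
$$
which vanishes for $y\in[3,5]$. This proves (ii). Finally, $\mathcal V^2$ is a constant multiple of $y^2\varphi(y)$, which equals $y^3-9y^2+24y$ near $y=4$. The derivative of this cubic is $3(y-2)(y-4)$, and (iii) follows.
\end{proof}

\subsection{Approximate solutions}
Our barriers come from the Calabi ansatz \cite{Ca}; see \cite{EXX} for exact solutions on disc bundles. Define a diffeomorphism $x:[0,1)\to[1,\infty)$ and a smooth function $f$ on $[0,1)$ by
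$$
\tau=\frac{x-1}{x+1}\,e^{2\arctan x-\pi},\qquad
f(\tau)=\log\frac{(x+1)^2(x^2+1)}{4}+\pi-2\arctan x ,
$$
where $x=x(\tau)$. Differentiating gives $\tau x'=(x^4-1)/(4x^2)$, and then
\begin{equation}\label{eq:ode}
1+\tau f'=x,\qquad x^2x'=e^f .
\end{equation}
Note that $f'>0$ on $[0,1)$, and that $f\to\infty$ as $\tau\to1$.

Let $\Phi$ and $h$ be smooth real functions on an open subset of $\C^2$, with $\Phi$ strictly plurisubharmonic. On the set of $(z,w)\in\C^2\times\C$ where $\tau:=|w|^2e^{\Phi(z)}<1$, define
$$
U[\Phi,h]=\Phi+\log\det(\Phi_{i\bar j})+f(\tau)+h .
$$
Let $T[\Phi,h]$ be the endomorphism
$$
T[\Phi,h]=(\ddb\Phi)^{-1}\,\ddb\big(\log\det(\Phi_{i\bar j})+h\big).
$$
Its eigenvalues are real, and we write $|T|$ for the largest of their absolute values.

\begin{lem}\label{lem:ansatz}
Let $U=U[\Phi,h]$ and $T=T[\Phi,h]$. Then $\ddb U>0$ at a point if and only if the eigenvalues of $I+T/x$ are positive there. With respect to $dz_1\wedge dz_2\wedge dw$,
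$$
\MA(U)=e^{U-h}\det(I+T/x).
$$
\end{lem}

\begin{proof}
Put $\gamma=dw+w\,\partial\Phi$. By the first identity in \eqref{eq:ode},
$$
\ddb U=x\,\ddb\Phi+\ddb\big(\log\det(\Phi_{i\bar j})+h\big)+x'e^\Phi\, i\gamma\wedge\bar\gamma .
$$
This is block diagonal in the coframe $dz_1,dz_2,\gamma$. Take the determinant and use the second identity in \eqref{eq:ode}.
\end{proof}

In particular $U[|z|^2,0]$ is an exact solution of \eqref{eq:MA}.

\subsection{The domains}
For $k\geq1$ and $s>0$ let
$$
W_{k,s}=\{\rho<0\}\subset Z_s,\qquad \rho=\log|v|^2+k\psi(z),
$$
where $Z_s=\{z_1v_2-z_2v_1=s\}\subset\C^4$. On $Z_s$ we have $|z||v|\geq s$, so $\rho$ is smooth, and it is an exhaustion by Lemma~\ref{lem:base}(i). It is also strictly plurisubharmonic. Indeed, the term $k\psi$ takes care of tangent vectors $(\dot z,\dot v)$ with $\dot z\neq0$. If $\dot z=0$, then $\dot v$ is a multiple of $z$, hence is not parallel to $v$, and the Levi form of $\log|v|^2$ is positive on it.

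The map $(z,v)\mapsto(z,v/s)$ identifies $W_{k,s}$ with the sublevel set $\{\rho<-2\log s\}$ in $Z_1$. By Sard's theorem, for each $k$ the domain $W_{k,s}$ is elementary for almost every small $s$. \emph{From now on we consider only such $s$.} We write $u=u_{k,s}$ for the potential of the Cheng--Yau metric.

On $Z_s\cap\{z_1\neq0\}$ we use the holomorphic coordinates $(z,w)$ with $w=v_1/z_1$. In these coordinates
\begin{equation}\label{eq:chart}
v=wz+(0,s/z_1),\qquad \Omega=dz_1\wedge dz_2\wedge dw .
\end{equation}
Let $B_\varrho\subset\C^2$ be the ball of radius $\varrho$ about $(1,0)$. Fix $r<1/10$ such that $\theta$ is scalar-flat on $B_{4r}$, and define on this ball
$$
\Phi=k\psi+\log|z|^2,\qquad \hat u=U[\Phi,0].
$$

\begin{prop}\label{prop:C0}
There is a constant $C$ such that, for all large $k$ and all $s$ sufficiently small depending on $k$, the set $\{z\in B_{2r},\ |w|^2e^\Phi\leq\frac12\}$ is contained in $W_{k,s}$, and on this set
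$$
|u-\hat u|\leq Ck^{-2}.
$$
\end{prop}

\begin{proof}
Fix cutoff functions $\chi\in C_c^\infty(B_{5r})$ and $\chi_1\in C^\infty_c(B_{4r})$ with values in $[0,1]$, such that $\chi=1$ on $B_{4r}$ and $\chi_1=1$ on $B_{2r}$. Define
\begin{align*}
\Phi^-&=k\psi+\log|z_1|^2+\chi\log\frac{|z|^2}{|z_1|^2}-k^{-2}&&\text{on }\{z_1\neq0\},\\
\Phi^+&=\Phi+k^{-2}&&\text{on }B_{4r}.
\end{align*}
On $B_{4r}$ we have $\Phi^-=\Phi-k^{-2}$. Also $\ddb\Phi^-=k\theta+\beta$, where $\beta$ is a smooth compactly supported form independent of $k$. So $\Phi^-$ is strictly plurisubharmonic for large $k$, and
$$
T_0:=T[\Phi^-,0]=-k^{-1}(\theta+k^{-1}\beta)^{-1}\Ric(\theta+k^{-1}\beta).
$$
Since $\theta$ is Euclidean outside a compact set and scalar-flat on $B_{4r}$, we obtain
\begin{equation}\label{eq:T0}
|T_0|\leq Ck^{-1}\ \text{ everywhere},\qquad |\tr T_0|\leq Ck^{-2}\ \text{ on }B_{4r}.
\end{equation}
The same bounds hold for derivatives of $T_0$ and $\tr T_0$ of any fixed order. On $B_{4r}$ we have $T[\Phi^+,0]=T[\Phi,0]=T_0$. Replacing $0$ by a function $h$ changes these endomorphisms by at most $Ck^{-1}|D^2h|$.

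We will choose large constants $b_1$, then $b_2$, then $k$, and finally a small $s$. Until the last step of the proof, $C$ is independent of all of these.

\smallskip
\emph{The lower bound.} Let
$$
h^-=-b_1k^{-1}(1-\chi_1)-b_2k^{-2},\qquad U^-=U[\Phi^-,h^-],\qquad T=T[\Phi^-,h^-].
$$
For $k\geq b_1$ we have $|T|\leq Ck^{-1}$ everywhere, and $|\tr T|\leq C(1+b_1)k^{-2}$ on $B_{4r}$. Recall that $x\geq1$. Thus for large $k$ the function $U^-$ is strictly plurisubharmonic, and
$$
\log\det(I+T/x)\geq-|\tr T|-2|T|^2\geq
\begin{cases}
-Ck^{-1}&\text{everywhere},\\
-C(1+b_1)k^{-2}&\text{on }B_{4r}.
\end{cases}
$$
Now $h^-\leq-b_1k^{-1}$ outside $B_{4r}$, and $h^-\leq -b_2k^{-2}$ everywhere. So if $b_1$ and then $b_2$ are large, $\log\det(I+T/x)\geq h^-$. By Lemma~\ref{lem:ansatz}, $U^-$ is a subsolution.

We claim that for small $s$,
\begin{equation}\label{eq:inside}
|w|^2e^{\Phi^-}\leq e^{-1/(2k^2)}\qquad\text{on }W_{k,s}\cap\{z_1\neq0\}.
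\end{equation}
Off the support of $\chi$, the left side is $|v_1|^2e^{k\psi}e^{-1/k^2}\leq e^{-1/k^2}$. On the support of $\chi$ we have $\Phi^-\leq k\psi+\log|z|^2-k^{-2}$, while $|w||z|\leq|v|+2s$ by \eqref{eq:chart}. So the left side is at most $e^{-1/k^2}(1+2se^{k\psi/2})^2$ there, which proves the claim.

By \eqref{eq:inside}, $U^-$ is defined on all of $W_{k,s}\cap\{z_1\neq0\}$. Since $W_{k,s}$ is bounded, $U^--\log|z_1|^2$ is bounded above on this set. Hence $U^--u\to-\infty$ both at $\partial W_{k,s}$ and at $\{z_1=0\}$. Lemma~\ref{lem:comp} gives $U^-\leq u$.

\smallskip
\emph{The upper bound.} Let $d(z)=16r^2-|z-(1,0)|^2$, so that $0<d<1$ on $B_{4r}$. On the set $\mathcal D=\{z\in B_{4r},\ |w|^2e^{\Phi^+}<1\}$ define
$$
h^+=b_1k^{-1}(1-\chi_1)d^{-2}+b_2k^{-2},\qquad U^+=U[\Phi^+,h^+],\qquad T=T[\Phi^+,h^+].
$$
Consider a point where $\ddb U^+>0$. If it lies over the support of $\chi_1$, where $d$ is bounded below, then
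$$
\log\det(I+T/x)\leq|\tr T|\leq C(1+b_1)k^{-2}\leq h^+
$$
for large $b_2$. Otherwise $|T|\leq Ck^{-1}+Cb_1k^{-2}d^{-4}$. Using the inequality $\log(1+\alpha+\alpha')\leq\alpha+\sqrt{\alpha'}$ for $\alpha,\alpha'\geq0$, we get
$$
\log\det(I+T/x)\leq2\log(1+|T|)\leq Ck^{-1}+C\sqrt{b_1}\,k^{-1}d^{-2}\leq h^+
$$
for large $b_1$. So $U^+$ is a supersolution, and it tends to $+\infty$ at $\partial\mathcal D$.

On $\overline{\mathcal D}$, \eqref{eq:chart} gives $|v|e^{k\psi/2}\leq e^{-1/(2k^2)}+2se^{k\psi/2}$. For small $s$ this is less than $1$, so $\overline{\mathcal D}$ is a compact subset of $W_{k,s}$. Lemma~\ref{lem:comp} gives $u\leq U^+$ on $\mathcal D$.

\smallskip
Finally, where $z\in B_{2r}$ and $|w|^2e^\Phi\leq\frac12$, we have $h^\pm=\pm b_2k^{-2}$ and $\Phi^\pm=\Phi\pm k^{-2}$. Hence $U^\pm-\hat u=O(k^{-2})$ there.
\end{proof}

\subsection{Higher order estimates}
For $a\in B_r$ choose a linear map $P_a$ with $P_a^*\theta(a)=\ddb|\zeta|^2$. These maps and their inverses are bounded uniformly in $a$. Write $z=a+k^{-1/2}P_a\zeta$. The second order Taylor polynomial of $k\psi+\log|a|^2$ at $\zeta=0$ has the form $2\re q(\zeta)+|\zeta|^2$, with $q$ a holomorphic polynomial. Put $\eta=we^{q(\zeta)}$. We call $(\zeta,\eta)$ the \emph{rescaled coordinates at $a$}; they depend on $k$ but not on $s$. Let
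$$
\BB=\{|\zeta|^2+|\eta|^2<\tfrac14\},\qquad u_*=|\zeta|^2+f\big(|\eta|^2e^{|\zeta|^2}\big).
$$

\begin{prop}\label{prop:Cl}
There are constants $C_\ell$ such that, for all large $k$, all $s$ sufficiently small depending on $k$, and all $a\in B_r$, we have in the rescaled coordinates at $a$
$$
\|u-\hat u\|_{C^\ell(\frac12\BB)}\leq C_\ell k^{-2},\qquad
\|\ddb u-\ddb u_*\|_{C^\ell(\frac12\BB)}\leq C_\ell k^{-1/2}.
$$
\end{prop}

\begin{proof}
By Taylor's theorem $\tilde\Phi:=\Phi-2\re q$ equals $|\zeta|^2+O(k^{-1/2})$ in every $C^\ell(\BB)$, and $|w|^2e^\Phi=|\eta|^2e^{\tilde\Phi}$. Since $\frac14e^{1/4}<\frac12$, Proposition~\ref{prop:C0} applies on $\BB$ for large $k$.

Add to both $u$ and $\hat u$ the pluriharmonic function
$$
\log\left|\det\frac{\partial(z,w)}{\partial(\zeta,\eta)}\right|^2=-2\re q+\log|k^{-1}\det P_a|^2 .
$$
Then $u$ becomes a solution $\tilde u$ of $\det(\tilde u_{a\bar b})=e^{\tilde u}$ in the new coordinates. The function $\hat u$ becomes $\tilde U=U[\tilde\Phi,0]$, which equals $u_*+O(k^{-1/2})$ in every $C^\ell(\BB)$. So $\tilde u\to u_*$ uniformly as $k\to\infty$, uniformly in $a$ and $s$. By Lemma~\ref{lem:savin}, for large $k$ the functions $\tilde u$ are uniformly strictly plurisubharmonic and bounded in every $C^\ell(\frac34\BB)$.

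By Lemma~\ref{lem:ansatz} and \eqref{eq:T0},
$$
\mathcal E:=\log\det(\tilde U_{a\bar b})-\tilde U=\log\Big(1+\frac{\tr T_0}{x}+\frac{\det T_0}{x^2}\Big)
$$
is $O(k^{-2})$ in every $C^\ell(\BB)$. Subtracting the two equations, we see that $\phi=\tilde u-\tilde U=u-\hat u$ satisfies
$$
\mathsf g^{a\bar b}\phi_{a\bar b}-\phi=-\mathcal E,
$$
where $\mathsf g^{a\bar b}$ is the average over $t\in[0,1]$ of the inverse complex Hessian of $t\tilde u+(1-t)\tilde U$. This equation is uniformly elliptic on $\frac34\BB$, with coefficients bounded in every $C^\ell$. The first estimate now follows from the Schauder estimates and Proposition~\ref{prop:C0}, and it implies the second.
\end{proof}

\section{Minimal orbits}\label{sec:orbits}

The group $SL(2,\C)$ acts on $Z_s$ by $\gamma(z,v)=(\gamma z,\gamma v)$. This action is simply transitive and preserves $\Omega$. Since $\mathfrak{su}(2)$ is a real form of $\mathfrak{sl}(2,\C)$, \emph{every $SU(2)$-orbit in $Z_s$ is an embedded totally real $3$-sphere}. The goal of this section is the following.

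\begin{prop}\label{prop:orbits}
For each $\epsilon>0$ there are $k$ and $s$ such that one connected component of $W_{k,s}$ contains two $SU(2)$-orbits $O$ and $O'$ with the following properties for the Cheng--Yau metric. The orbit $O$ is minimal and strongly stable, with $1-\epsilon<c_O<1$. The orbit $O'$ is a minimal Lagrangian.
\end{prop}

\subsection{The limit $s\to0$}
The action of $SU(2)$ extends to a holomorphic action of $U(2)$ on $Z_s$, given by
$$
\gamma(z,v)=\big(\gamma z,(\det\gamma)^{-1}\gamma v\big).
$$
It preserves $W_{k,s}$, and hence also the Cheng--Yau metric $g_s$. Identify $\mathcal U=(\C^2\setminus0)\times\C$ with $Z_s$ by the diffeomorphism
$$
(z,\hat w)\longmapsto\Big(z,\ \hat wz+\frac{s}{|z|^2}(-\bar z_2,\bar z_1)\Big).
$$
On $\mathcal U$ the action is $\gamma(z,\hat w)=(\gamma z,(\det\gamma)^{-1}\hat w)$, independently of $s$. Moreover $w=\hat w-s\bar z_2/(z_1|z|^2)$. Thus as $s\to0$ the coordinate $w$ converges smoothly to $\hat w$, and the complex structure of $Z_s$ converges smoothly to the product complex structure $J_0$ of $\mathcal U$.

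Fix a large $k$. By Proposition~\ref{prop:Cl}, there is a sequence $s_j\to0$ along which the potentials converge smoothly near $B_r\times\{0\}$ to a function $u_0$ which satisfies the same estimates. By invariance, the metrics $g_{s_j}$ converge smoothly on a $U(2)$-invariant neighborhood of
$$
Y=\{1-r<|z|<1+r\}\times\{0\}\subset\mathcal U .
$$
The limit $g_0$ is $U(2)$-invariant and K\"ahler for $J_0$. Its K\"ahler form is $\omega_0=\ddb u_0$ near $B_r\times\{0\}$.

\begin{lem}\label{lem:limit}
If $k$ is large, there is a $\varrho\in(1-r,1+r)$ such that $\Sigma=\{|z|=\varrho\}\times\{0\}$ is minimal and strongly stable for $g_0$.
\end{lem}

\begin{proof}
First we show that $Y$ is totally geodesic. Every $U(2)$-orbit in $Y$ contains a point $((\varrho,0),0)$. This point is fixed by the circle $\operatorname{diag}(1,e^{i\alpha})$, which acts on $\partial_{z_1},\partial_{z_2},\partial_{\hat w}$ with weights $0,1,-1$. The second fundamental form of the complex hypersurface $Y$ is an equivariant complex linear map from $\operatorname{Sym}^2T^{1,0}Y$, which has weights $0,1,2$, to the normal line, which has weight $-1$. So it vanishes.

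Next we study the metric induced on $Y$. On $B_r\times\{0\}$ we have
$$
\ddb\hat u=\ddb\Phi+\ddb\log\det(\Phi_{i\bar j})=k\theta+O(1)\quad\text{in }C^2 .
$$
By Proposition~\ref{prop:Cl}, the $z$-derivatives of order $\ell$ of $(u_0-\hat u)|_Y$ are $O(k^{\ell/2-2})$, and so they are bounded for $\ell\leq4$. Therefore
$$
k^{-1}\omega_0|_Y=\theta+O(k^{-1})\quad\text{in }C^2(B_r).
$$
By invariance, $k^{-3/2}$ times the $g_0$-volume of $\{|z|=\varrho\}\times\{0\}$ converges to $\mathcal V(\varrho)$ in $C^2$ near $\varrho=1$. By Lemma~\ref{lem:base}(iii), for large $k$ this volume has a critical point $\varrho$ near $1$ with positive second derivative.

Let $\Sigma$ be the corresponding sphere, and let $\nu$ be its unit normal in $Y$. By homogeneity, the mean curvature of $\Sigma$ in $Y$ and the function $\mathcal P(\nu)$ are constant. The first and second variation formulas, applied to the concentric spheres, show that $\Sigma$ is minimal in $Y$ and that $\mathcal P(\nu)>0$. Since $Y$ is totally geodesic, $\Sigma$ is also minimal in the ambient space.

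It remains to consider the directions normal to $Y$. Let $V\perp TY$ and $t\in\mathbb R$, and let $e_i$ be an orthonormal basis of $T\Sigma$. As $Y$ is totally geodesic, both $A(e_i,e_j)$ and $R(e_i,\nu)e_i$ are tangent to $Y$. Hence
$$
\mathcal P(t\nu+V)=t^2\mathcal P(\nu)-\sum_iR(e_i,V,V,e_i).
$$
So it suffices to show that the sectional curvature of $g_0$ at the point $((\varrho,0),0)$ is negative on planes spanned by some $e\in TY$ and some $V\perp TY$. In the rescaled coordinates at $a=(\varrho,0)$ we have $Y=\{\eta=0\}$, and $\omega_0\to\ddb u_*$ in $C^2$ as $k\to\infty$. We may therefore check this for $\ddb u_*$ at the origin. Up to terms of order six,
$$
u_*=f(0)+|\zeta|^2+f'(0)|\eta|^2(1+|\zeta|^2)+\tfrac12f''(0)|\eta|^4,
$$
which gives $R_{i\bar j\eta\bar\eta}=-f'(0)\delta_{ij}$. Thus the holomorphic bisectional curvature of the pair $e,V$ is negative. It is the sum of the sectional curvatures of the planes $e\wedge V$ and $e\wedge JV$. These two are equal, because $\eta\mapsto i\eta$ is an isometry of $\ddb u_*$. So both are negative.
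\end{proof}

\subsection{Proof of Proposition~\ref{prop:orbits}}
Fix $k$ and $\Sigma$ as in Lemma~\ref{lem:limit}. By Lemma~\ref{lem:persist}, for large $j$ there is a strongly stable $g_{s_j}$-minimal sphere $O_j$ which is $SU(2)$-invariant, and $O_j\to\Sigma$ smoothly. The action of $SU(2)$ is free and $O_j$ is a connected $3$-manifold, so $O_j$ is a single orbit. Hence it is totally real in $Z_{s_j}$.

On the other hand, $\Sigma$ is a real hypersurface in the complex surface $Y$. Each of its tangent spaces therefore contains a $J_0$-complex line, and so $c_{O_j}\to1$. Take $s=s_j$ and $O=O_j$ for a large $j$.

The Lagrangian orbit is found by a standard argument; compare \cite{Pa,BG}. The potential $u$ is $SU(2)$-invariant and proper. So on the component of $W_{k,s}$ containing $O$, it attains its minimum along an orbit $O'$. The form $i\bar\partial u$ is a primitive of $\omega$ and vanishes at every point of $O'$. Thus $O'$ is Lagrangian.

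To see that $O'$ is minimal, let $K_1,K_2,K_3$ be the vector fields generated by a basis of $\mathfrak{su}(2)$, and let $\mathsf H$ be their Hermitian Gram matrix. The function $\Omega(K_1,K_2,K_3)$ is constant on $Z_s$, since $SL(2,\C)$ is unimodular. So $\det\mathsf H$ is a constant multiple of $e^u$. The volume of the orbit through a point is a constant multiple of $(\det\re\mathsf H)^{1/2}$. By concavity of $\log\det$ we have $\det\re\mathsf H\geq\det\mathsf H$, and equality holds on $O'$, where $\mathsf H$ is real. Therefore $O'$ has the least volume among the orbits in its component. Its mean curvature vector is invariant, and so moves $O'$ through orbits. Hence it vanishes. \qed

\section{Approximation by complete intersections}\label{sec:approx}

This section is independent of the previous two.

\begin{thm}\label{thm:approx}
Let $W$ be an admissible domain of dimension $n$. There are smooth $n$-dimensional complete intersections $X_j\subset\PP^{M_j}$ with ample canonical bundle, and open holomorphic embeddings $\iota_j:W\to X_j$, such that $\iota_j^*\omega_{X_j}\to\omega_W$ smoothly on compact subsets of $W$.
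\end{thm}

The plan is to make the potential of $\omega_{X_j}$ large on $\partial W$ by means of the Schwarz lemma. Let $Z\subset\C^N$ be the product variety containing $W$, and let $G_1,\dots,G_{N-n}$ be its defining polynomials. For a holomorphic map $F$ to $\C^n$, define $\Jac F$ on $Z$ by $dF^1\wedge\dots\wedge dF^n=(\Jac F)\,\Omega$.

\begin{lem}\label{lem:peak}
For each $R>0$ there are polynomial maps $F_1,\dots,F_m:\C^N\to\C^n$ such that $|F_i|<\frac12$ on $\overline W$ for all $i$, and $\max_i|\Jac F_i|>R$ on $\partial W$.
\end{lem}

\begin{proof}
Fix $p\in\partial W$. We first find a function $h$, holomorphic near $\overline W$, with
$$
|h|\leq1\ \text{ on }\overline W,\qquad h(p)=1,\qquad dh(p)\neq0 .
$$
We take $h$ to depend only on a factor in which $p$ is a boundary point, so for this step we may assume that $W=\{\rho<0\}$ is elementary.

The construction is the classical one for peak functions. In a coordinate ball about $p$, the Levi polynomial $q$ of $\rho$ satisfies $q(p)=0$, $dq(p)\neq0$ and $\rho\geq2\re q+c|\cdot-p|^2$, with $c>0$. For small $\epsilon>0$, the zero set of $q$ in this ball is thus closed in the Stein manifold $\{\rho<\epsilon\}$, and it meets $\overline W$ only at $p$. Solving a Cousin problem gives a meromorphic function $\phi$ which is holomorphic near $\overline W\setminus\{p\}$, and for which $\phi-1/q$ is holomorphic near $p$. Since $\re q<0$ on $\overline W\setminus\{p\}$ near $p$, we may subtract a constant so that $\re\phi\leq0$ on $\overline W\setminus\{p\}$. Then $h=(\phi+1)/(\phi-1)$ has the required properties, because $h=1+2q+O(q^2)$ near $p$.

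Now choose affine functions $l_2,\dots,l_n$ on $\C^N$ which vanish at $p$ and satisfy $dh\wedge dl_2\wedge\dots\wedge dl_n\neq0$ on $T_pZ$. For a positive integer $\kappa$ let
$$
F=\delta\,h^\kappa\cdot(1,l_2,\dots,l_n).
$$
If $\delta>0$ is small, independently of $\kappa$, then $|F|<\frac12$ on $\overline W$. The number $|\Jac F(p)|$ is a fixed positive multiple of $\kappa$, so it exceeds $R$ when $\kappa$ is large.

Since $\rho$ is a strictly plurisubharmonic exhaustion, $h$ is a uniform limit near $\overline W$ of holomorphic functions on $Z$ \cite[Section 5.2]{Ho}. These extend to $\C^N$, and so are locally uniform limits of polynomials. We may therefore replace $h$ by a polynomial without losing either inequality. The bound $|\Jac F|>R$ then holds near $p$, and we conclude by compactness of $\partial W$.
\end{proof}

\begin{lem}\label{lem:CI}
For each $R'>0$ there is a smooth $n$-dimensional complete intersection $X$ with ample canonical bundle, and an open holomorphic embedding $\iota$ of a neighborhood of $\overline W$ into $X$, such that the potential $u_X$ of $\iota^*\omega_X$ satisfies $u_X\geq R'$ on $\partial W$.
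\end{lem}

\begin{proof}
Let $d=n+3$, and let $E=\{\xi_0^d+y_1^d+\dots+y_{n+1}^d=0\}\subset\PP^{n+1}$ be the Fermat hypersurface. Its canonical bundle is $\mathcal O(1)$. In the chart $\xi_0=1$, a choice of branch of $y_{n+1}=(-1-y_1^d-\dots-y_n^d)^{1/d}$ defines an open embedding $\sigma$ of the unit ball of $\C^n$ into $E$. The potential of $\sigma^*\omega_E$ is bounded below by some $-C_1$ on the ball of radius $\frac34$. Take $F_1,\dots,F_m$ as in Lemma~\ref{lem:peak}, with $2\log R-C_1\geq R'$.

\smallskip
\emph{The variety.} Give $\PP^M$, where $M=N+m(n+1)$, homogeneous coordinates $[\xi_0:\xi:y^{(1)}:\dots:y^{(m)}]$ with $\xi\in\C^N$ and $y^{(i)}\in\C^{n+1}$. Define
$$
Q=\Big\{\xi_0^d+\sum_{a=1}^{n+1}(y^{(i)}_a)^d=0,\ 1\leq i\leq m\Big\},\qquad \Pi_i=\{\xi_0=0,\ y^{(i)}=0\}.
$$
At a point of $Q\setminus\bigcup_i\Pi_i$, every $y^{(i)}$ is nonzero. So the $m$ equations have independent differentials there, and $Q\setminus\bigcup_i\Pi_i$ is smooth of dimension $N+mn$. Also $Q\cap\Pi_i$ has dimension $c-1$, where $c=N+mn-n$.

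In the chart $\xi_0=1$ consider the $c$ equations
\begin{equation}\label{eq:graph}
G_b(\xi)=0\quad(1\leq b\leq N-n),\qquad y^{(i)}_a=F_i^a(\xi)\quad(1\leq i\leq m,\ 1\leq a\leq n).
\end{equation}
Homogenize them to a common degree $e\geq2$, and make a small generic perturbation of their coefficients. Let $X$ be the zero set in $Q$ of the resulting $c$ forms. By a dimension count $X$ misses every $\Pi_i$, and by Bertini's theorem it is a smooth complete intersection of dimension $n$. Its canonical bundle is $\mathcal O(md+ce-M-1)$. This is ample, since
$$
md+ce-M-1\geq 2m+N+2n(m-1)-1>0 .
$$
Because $X\cap\Pi_i=\emptyset$, the projections $\pi_i=[\xi_0:y^{(i)}]$ define holomorphic maps $\pi_i:X\to E$.

\smallskip
\emph{The embedding.} Using $\sigma$ in each block, identify $\C^N\times\{y\in\C^n:|y|<1\}^m$ with an open subset of $Q$. Over a neighborhood of $\overline W$, the unperturbed equations \eqref{eq:graph} cut out the graph of $(F_1,\dots,F_m)|_Z$. Since $Z$ is Stein, there are holomorphic maps $\mathsf n_b:Z\to\C^N$ with $dG_b(\mathsf n_{b'})=\delta_{bb'}$. For $\xi\in Z$ near $\overline W$, we look for a point of $X$ of the form
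$$
\iota(\xi)=\Big(\xi+\sum_b\lambda_b\mathsf n_b(\xi),\ F_1(\xi)+\lambda'_1,\ \dots,\ F_m(\xi)+\lambda'_m\Big).
$$
The derivative of \eqref{eq:graph} with respect to $(\lambda,\lambda')$ at $(0,0)$ is block triangular, with identity blocks on the diagonal. By the implicit function theorem the perturbed equations have a unique small solution $(\lambda(\xi),\lambda'(\xi))$. It is holomorphic on a fixed neighborhood of $\overline W$, and it tends to zero as the perturbation does. So for a small enough perturbation, $\iota$ is an open embedding of a neighborhood of $\overline W$ into $X$. Moreover $\pi_i\circ\iota=\sigma\circ(F_i+\lambda'_i)$, where $|F_i+\lambda_i'|<\frac34$ on $\overline W$ and $\max_i|\Jac(F_i+\lambda'_i)|>R$ on $\partial W$.

Applying \eqref{eq:schwarz} to each $\pi_i$, we obtain on $\partial W$
$$
u_X\geq\max_i\log|\Jac(F_i+\lambda'_i)|^2-C_1\geq R'.\qedhere
$$
\end{proof}

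\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For every $X$ as in Lemma~\ref{lem:CI}, the potential $u_X$ is a solution near $\overline W$. Since $u_W\to\infty$ at $\partial W$, Lemma~\ref{lem:comp} gives $u_X\leq u_W$.

For the lower bound, fix a compact set $K\subset W$ and a number $\delta\in(0,1)$. By \eqref{eq:sub} and concavity of $\log\det$, the function
$$
u^\delta=(1-\delta)u_W+\delta\,\underline u_1
$$
is a subsolution on $W$. Let $W^\epsilon=\prod_j\{\rho_j<-\epsilon\}$. On its closure $D_\epsilon\leq CD_0$, so by \eqref{eq:CY}
$$
u^\delta-\underline u_\epsilon\leq\delta\log D_0+C\qquad\text{on }\overline{W^\epsilon},
$$
with $C$ independent of $\epsilon$. On $\partial W^\epsilon$ we have $D_0\leq C\epsilon$. We can therefore fix $\epsilon>0$ so small that $K\subset W^\epsilon$ and $u^\delta\leq\underline u_\epsilon$ on $\partial W^\epsilon$.

Now apply Lemma~\ref{lem:CI} with $R'\geq\max_{\overline W}\underline u_\epsilon$. Lemma~\ref{lem:comp} on $W$ gives $\underline u_\epsilon\leq u_X$. In particular $u^\delta\leq u_X$ on $\partial W^\epsilon$, and Lemma~\ref{lem:comp} on $W^\epsilon$ gives
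$$
(1-\delta)u_W+\delta\,\underline u_1\leq u_X\leq u_W\qquad\text{on }K .
$$
Letting $K$ exhaust $W$ and $\delta\to0$, we obtain a sequence $X_j$ with $u_{X_j}\to u_W$ locally uniformly. By Lemma~\ref{lem:savin} the convergence is smooth.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W_{k,s}$, $O$ and $O'$ be given by Proposition~\ref{prop:orbits}. If $n=3$, set $W=W_{k,s}$, $L_0=O$ and $L_0'=O'$.

If $n>3$, consider the elementary domain
$$
W'=\{\xi\in\C^{n-2}\,:\,\xi_1^2+\dots+\xi_{n-2}^2=1,\ |\xi|^2<2\}
$$
of dimension $n-3$. Complex conjugation is an antiholomorphic isometry of its Cheng--Yau metric. Its fixed set $S\cong S^{n-3}$ is therefore a totally geodesic Lagrangian. The induced metric on $S$ is $SO(n-2)$-invariant, hence round, so $S$ is strongly stable by \eqref{eq:oh}. In this case set
$$
W=W_{k,s}\times W',\qquad L_0=O\times S,\qquad L_0'=O'\times S .
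$$

In both cases $W$ is an admissible domain of dimension $n$. For $\omega_W$, the submanifold $L_0$ is minimal and strongly stable, with $c_{L_0}=c_O\in(1-\epsilon,1)$. The submanifold $L_0'$ is a minimal Lagrangian, and so is strictly stable. The orbits through a path from $O$ to $O'$ in $W_{k,s}$ give an isotopy from $L_0$ to $L_0'$ through embedded totally real submanifolds of $W$.

Let $X_j$ be given by Theorem~\ref{thm:approx}, and regard $W$ as an open subset of $X_j$. By Lemma~\ref{lem:persist}, for large $j$ there are a strongly stable $\omega_{X_j}$-minimal submanifold $L_j$ and an $\omega_{X_j}$-minimal Lagrangian $L_j'$. They converge smoothly to $L_0$ and $L_0'$ respectively.

By continuity, $1-\epsilon<c_{L_j}<1$ for large $j$. Small normal graphs over $L_0$ and $L_0'$ are embedded and totally real. So $L_j$ is isotopic through embedded totally real submanifolds to $L_0$, then to $L_0'$, and then to $L_j'$. The theorem follows with $X=X_j$, $L=L_j$ and $L'=L_j'$.
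\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
The submanifold $L$ is closed, orientable and strongly stable. By Tsai--Wang \cite[Theorem B]{TW}, the mean curvature flow of any submanifold sufficiently $C^1$-close to $L$ exists for all time and converges smoothly to $L$. Such submanifolds are totally real and lie in the totally real isotopy class of $L$, which is that of $L'$.
\end{proof}

\begin{thebibliography}{99}
{\small

\bibitem{AR} P. Ahern and W. Rudin, \emph{Totally real embeddings of $S^3$ in $\C^3$}, Proc. Amer. Math. Soc. \textbf{94} (1985), 460--462.

\bibitem{Au} T. Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. \textbf{102} (1978), 63--95.

\bibitem{BG} L. Bedulli and A. Gori, \emph{Homogeneous Lagrangian submanifolds}, Comm. Anal. Geom. \textbf{16} (2008), 591--615.

\bibitem{Ca} E. Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 269--294.

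\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. \textbf{33} (1980), 507--544.

\bibitem{vC} C. van Coevering, \emph{K\"ahler--Einstein metrics on strictly pseudoconvex domains}, arXiv:1101.0186.

\bibitem{CJL} T. C. Collins, A. Jacob, and Y.-S. Lin, \emph{A convergence result for mean curvature flow of totally real submanifolds}, arXiv preprint (2024).

\bibitem{EXX} P. Ebenfelt, M. Xiao, and H. Xu, \emph{K\"ahler--Einstein metrics and obstruction flatness of circle bundles}, arXiv:2208.13367.

\bibitem{Fill} \emph{Fillings of complete K\"ahler--Einstein metrics}, preprint, arXiv:2612.12428.

\bibitem{GH} H. Guenancia and U. Hamenst\"adt, \emph{K\"ahler--Einstein metrics of negative curvature}, arXiv preprint (2025).

\bibitem{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

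\bibitem{HS} A. D. Hwang and M. A. Singer, \emph{A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2285--2325.

\bibitem{LeB} C. LeBrun, \emph{Counter-examples to the generalized positive action conjecture}, Comm. Math. Phys. \textbf{118} (1988), 591--596.

\bibitem{Li} H. Li, \emph{Convergence of Lagrangian mean curvature flow in K\"ahler--Einstein manifolds}, Math. Z. \textbf{271} (2012), 313--342.

\bibitem{YLi} Y. Li, \emph{Strominger--Yau--Zaslow conjecture for Calabi--Yau hypersurfaces in the Fermat family}, Acta Math. \textbf{229} (2022), 1--53.

\bibitem{LP1} J. D. Lotay and T. Pacini, \emph{From Lagrangian to totally real geometry: coupled flows and calibrations}, Comm. Anal. Geom. \textbf{28} (2020), 607--675.

\bibitem{LP2} J. D. Lotay and T. Pacini, \emph{From minimal Lagrangian to $J$-minimal submanifolds: persistence and uniqueness}, Boll. Unione Mat. Ital. \textbf{12} (2019), 63--82.

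\bibitem{Oh} Y.-G. Oh, \emph{Second variation and stabilities of minimal Lagrangian submanifolds in K\"ahler manifolds}, Invent. Math. \textbf{101} (1990), 501--519.

\bibitem{Pa} T. Pacini, \emph{Mean curvature flow, orbits, moment maps}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3343--3357.

\bibitem{SV1} I. M. C. Salavessa and G. Valli, \emph{Minimal submanifolds of K\"ahler--Einstein manifolds with equal K\"ahler angles}, Pacific J. Math. \textbf{205} (2002), 197--235.

\bibitem{SV2} I. M. C. Salavessa and G. Valli, \emph{Broadly-pluriminimal submanifolds of K\"ahler--Einstein manifolds}, arXiv:math/0004093.

\bibitem{Sa} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{TW} C.-J. Tsai and M.-T. Wang, \emph{A strong stability condition on minimal submanifolds and its implications}, J. Reine Angew. Math. \textbf{764} (2020), 111--156.

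\bibitem{Wh} B. White, \emph{The space of minimal submanifolds for varying Riemannian metrics}, Indiana Univ. Math. J. \textbf{40} (1991), 161--200.

\bibitem{Wo} J. G. Wolfson, \emph{Minimal surfaces in K\"ahler surfaces and Ricci curvature}, J. Differential Geom. \textbf{29} (1989), 281--294.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

}
\end{thebibliography}

\end{document}
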